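\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\bS}{\bar{S}}

\begin{document}
\title{Exact Universal Error Exponents and Simultaneous Decoders\\ for the Classical--Quantum Multiple Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer two questions about an unknown classical--quantum multiple access channel with any number of senders. The first is which error exponent a channel-independent decoder can guarantee for random constant composition codes, and the second is which measurement attains it. At all rates, the exponent is that of Liu and Hughes, with the sandwiched Augustin information in place of the classical one. One explicit simultaneous decoder attains it for every channel, and no decoder does better on the class of channels that can be degraded to a given one. For two senders, it strictly improves on the exponent obtained by Hayashi and Cai. The same method yields the reliability function of universal Slepian--Wolf coding with several encoders and quantum side information, near the boundary of the rate region. There, the converse applies to all codes.
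\end{abstract}

\section{Introduction}

The multiple access channel (MAC), in which several separate senders address one receiver, is among the best understood network models. In the classical case, this understanding extends to channels whose law is unknown. Pokorny and Wallmeier \cite{PW} generalized maximum mutual information decoding \cite{CK} to two senders, and Liu and Hughes \cite{LH} found a better universal decoder. The Liu--Hughes exponent is the exact random coding exponent of constant composition codes \cite{NAP}, so for this ensemble nothing is lost by not knowing the channel.

Much less is known for the classical--quantum (cq) MAC. Winter \cite{Winter} found its capacity region by successive decoding. An analogue of the Liu--Hughes theorem calls for a {\it simultaneous} decoder, which must reject $2^K-1$ kinds of competing messages at once when there are $K$ senders. The corresponding tests do not commute. The existence of a simultaneous decoder for three senders was conjectured in \cite{FHSSW} and proved by Sen \cite{Sen} (see also \cite{Wilde}), using knowledge of the channel.

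Universal codes for one sender were constructed in \cite{Hayashi,BB}. Hayashi and Cai \cite{HC} treated two senders, and avoided the noncommuting tests by decoding the two messages separately. Their exponent is below that of Liu and Hughes even when the channel is classical. Dasgupta, Warsi and Hayashi \cite{DWH} gave universal decoders that achieve the capacity region of the arbitrarily varying cq MAC. Very recently, Watanabe, Hayashi, Matsuura and Cheng \cite{WHMC} settled the single-sender problem above a critical rate. They showed that the exponent for a known channel, which involves the Petz--R\'enyi divergence \cite{CL25}, is not universally attainable, and that the best universal exponent involves the sandwiched divergence instead. With one sender, the difficulty of noncommuting tests does not arise. To our knowledge, no quantum counterpart of the Liu--Hughes theorem was available, even for two senders.

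In this work, we prove such a theorem for every $K$, together with a converse that matches it at all rates. We then apply the method to distributed compression of an unknown source with quantum side information. For that problem, the rate region was studied in \cite{SW}, a universal scheme for one encoder appears in \cite{MYKSK}, and the classical universal exponents are well known \cite{Csiszar}.

The main idea is to add the noncommuting tests instead of intersecting them. We form an operator $F$ that represents the sum of the $2^K-1$ clipped union bounds, and decode as if the output were Hayashi's universal state \cite{Hayashi} divided by $F$. Weighting by the inverse of a target error probability follows the competitive minimax principle of Feder and Merhav \cite{FM}. The analysis rests on a two-sided estimate of the minimum error probability in terms of the block Gram matrix. It uses the known link between discrimination and the Bures distance \cite{SO}, and an inclusion--exclusion step like the one used for multiparty decoupling in \cite{CW}. The estimate also extends the pairwise bounds of Cheng and Liu \cite{CL26} and of Lee and Lami \cite{LL}, the latter also proved through the Gram matrix, from single states to groups of states. This extension gives our converse at low rates. The averaging over output unitaries in the converse follows \cite{WHMC}.

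Section 2 fixes the notation and the model, and Section 3 states the results. Sections 4 and 5 develop the tools. The proofs for the MAC are in Section 6, and those for source coding are in Section 7.

\section{Notation Conventions and Problem Formulation}

\subsection{Notation Conventions}

Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are natural. Sequences of length $n$ are set in bold face. For operators $T_a$ indexed by letters, $T_{\ba}=T_{a_1}\otimes\cdots\otimes T_{a_n}$. We write $H_Q$ for Shannon entropies under $Q$, $H(\rho)$ for the von Neumann entropy, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $[t]_+=\max\{t,0\}$. The symbol $\poly(n)$ stands for a polynomial that depends only on the alphabet sizes and the output dimension.

For a finite family of operators $A_m\ge0$, let
\begin{equation}
\err\{A_m\}=\min_{\{\Lambda_m\}}\sum_m\Tr[A_m(I-\Lambda_m)],
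\end{equation}
where the minimum is over measurements (POVMs). The {\it pretty good measurement} of the family is $\Lambda_m=A^{-1/2}A_mA^{-1/2}$, with $A=\sum_mA_m$. For this measurement, the sum above is at most $2\err\{A_m\}$ \cite{BK}.

\subsection{Problem Formulation}

Sender $k\in\{1,\dots,K\}$ has the alphabet $\calX_k$, and $\calX_0$ is a time-sharing alphabet. A letter of $\calX=\calX_0\times\cdots\times\calX_K$ is written $x=(x_0,\dots,x_K)$. A cq MAC $W$ assigns to $x$ a state $W_x$ of a system $B$ of dimension $d$, which does not depend on $x_0$. The input $\bx$ produces the output $W_{\bx}$.

Throughout, $S$ is a nonempty subset of $\{1,\dots,K\}$ and $\bS=\{0,\dots,K\}\setminus S$. When $S$ is understood, $y=x_{\bS}$ and $\by=\bx_{\bS}$ denote the components outside $S$.

Fix rates $R=(R_1,\dots,R_K)$ and a distribution $P(x)=P_0(x_0)\prod_{k\geq1}P_k(x_k|x_0)$. Let $M_k=2\lceil e^{nR_k}\rceil$, $M_S=\prod_{k\in S}M_k$, $M=M_{\{1,\dots,K\}}$ and $R_S=\sum_{k\in S}R_k$. A sequence $\bx_0$ is fixed. The $M_k$ codewords of sender $k$ are drawn independently and uniformly from a conditional type class given $\bx_0$, and their joint type with $\bx_0$ tends to $P_0P_k$. We denote the codebook by $\calC$ and the input for the message $m=(m_1,\dots,m_K)$ by $\bx(m)$. A POVM $\Lambda$ has the error probability
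\begin{equation}
P_{\rm e}(\calC,\Lambda,W)=\frac1M\sum_m\Tr[W_{\bx(m)}(I-\Lambda_m)].
\end{equation}

A decoder can always be tuned to one particular channel, so optimality must refer to a class. We assume only that the true channel is at least as good as a given $W$. Let $\calU(W)$ be the set of cq MACs $V$, of output dimension $d|\calX|$, such that $W_x=\mathcal N(V_x)$ for all $x$ and some quantum channel $\mathcal N$. Define
\begin{equation}\label{minimax}
P_n^*(W)=\inf_{\calC\mapsto\Lambda(\calC)}\ \sup_{V\in\calU(W)}\bbE\,P_{\rm e}(\calC,\Lambda(\calC),V).
\end{equation}
We seek the exponent of $P_n^*(W)$, and a single decoder that attains it for every $W$.

Let $\calQ$ be the set of distributions on $\calX$ with the same $(X_0,X_k)$-marginals as $P$ for all $k$, and let $\calQ_n$ be the set of possible types of $\bx(m)$. Define
\begin{equation}
J_S(Q)=\sum_{k\in S}H_Q(X_k|X_0)-H_Q(X_S|X_{\bS}),\qquad J(Q)=J_{\{1,\dots,K\}}(Q).
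\end{equation}
Let $p(Q)$ be the probability that $\bx(m)$ has type $Q$. Let $p_S(Q)$ be the same probability conditioned on a sequence $\by$ of type $Q_{\bS}$. Up to factors $\poly(n)$, these equal $e^{-nJ(Q)}$ and $e^{-nJ_S(Q)}$ \cite{CK}.

\subsection{Quantum Types}

Let $\Gamma(\ba)$ be the group of permutations that fix a sequence $\ba$, acting on $(\mathbb C^d)^{\otimes n}$. Let $n_a$ count the occurrences of the letter $a$. Schur--Weyl duality, applied to the positions of each letter, gives orthogonal projectors $\Pi^{\ba}_\lambda$ that sum to $I$. The label $\lambda=(\lambda_a)$ consists of Young diagrams with $n_a$ boxes and at most $d$ rows. We put $\Pi_\lambda^{\ba}=0$ if the box counts do not match $\ba$. Let $d_\lambda$ be the dimension of the corresponding irreducible representation of $\Gamma(\ba)$, and let
\[
r_\lambda=\Tr\Pi_\lambda^{\ba},\qquad \hat H(\lambda)=\sum_a\frac{n_a}nH\Big(\frac{\lambda_a}{n_a}\Big),\qquad \Omega_{\ba}=\sum_\lambda\frac{\Pi^{\ba}_\lambda}{d_\lambda}.
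\]
We use the following standard facts \cite{Hayashi,KW,CM}.

\begin{itemize}
\item[(T1)] There are at most $\poly(n)$ labels. Both $d_\lambda$ and $r_\lambda$ are within a factor $\poly(n)$ of $e^{n\hat H(\lambda)}$.
\item[(T2)] $\Pi^{\ba}_\lambda$ is a linear combination of elements of $\Gamma(\ba)$ and commutes with all of them. Also, $\pi\Pi_\lambda^{\ba}\pi^\dagger=\Pi_\lambda^{\pi\ba}$ for every permutation $\pi$.
\item[(T3)] If $T\ge0$ commutes with $\Gamma(\ba)$, then $T\le(\Tr T)\,\Omega_{\ba}$.
\item[(T4)] For independent Haar unitaries $U_a$, the average of $U_{\ba}TU_{\ba}^\dagger$ is a linear combination of elements of $\Gamma(\ba)$.
\item[(T5)] For states $\rho_a$ with decreasingly ordered spectra $\operatorname{spec}\rho_a$,
\[
\Tr[\Pi_\lambda^{\ba}\rho_{\ba}]\le\poly(n)\exp\Big\{-\sum_an_aD(\lambda_a/n_a\|\operatorname{spec}\rho_a)\Big\}.
\]
\end{itemize}

We reserve $\mu$ for labels of $\bx$ and $\nu$ for labels of $\by$. A label $\mu$ determines the type $Q_\mu$ of $\bx$. Since $\Gamma(\bx)\subseteq\Gamma(\by)$, the projectors $\Pi_\mu^{\bx}$ and $\Pi_\nu^{\by}$ commute. The projectors $\Pi_\nu^{\by}$ that belong to different sets $S$ need not commute.

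\section{Main Results}

\subsection{The Exact Random Coding Exponent}

For $s\in[0,1]$ and a family $\sigma=(\sigma_y)$ of full-rank states, define
\begin{align}
c_x(s,\sigma)&=\Tr\big[(\sigma_y^{s/2}W_x\sigma_y^{s/2})^{1/(1+s)}\big],\\
\psi_S(s,Q,\sigma)&=-(1+s)\sum_xQ(x)\log c_x(s,\sigma),\\
\Phi_S(s,Q)&=\inf_\sigma\psi_S(s,Q,\sigma).
\end{align}
Thus $\Phi_S(s,Q)/s$ is the conditional Augustin information between $X_S$ and $B$ given $X_{\bS}$, formed with the sandwiched R\'enyi divergence \cite{MDSFT,WWY} of order $1/(1+s)$. Let
\begin{equation}\label{E}
E(R,P,W)=\min_{Q\in\calQ}\min_S\Big\{J(Q)+\max_{0\le s\le1}\big[\Phi_S(s,Q)+s\big(J_S(Q)-R_S\big)\big]\Big\}.
\end{equation}

\noindent\textbf{Theorem 1.} Suppose that there is no time sharing, that is, $|\calX_0|=1$. Then, for every $K$, $W$, $P$ and $R$,
\begin{equation}
\lim_{n\to\infty}-\frac1n\log P_n^*(W)=E(R,P,W).
\end{equation}

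We add some comments.

\noindent$\bullet$ If the states $W_x$ commute, the maximum over $s$ in (\ref{E}) has the familiar form
\[
\min_{V}\big\{D(V\|W|Q)+[I_{Q\times V}(X_S;B|X_{\bS})+J_S(Q)-R_S]_+\big\},
\]
where $V$ ranges over classical channels. For $K=2$, (\ref{E}) is then the Liu--Hughes exponent.

\noindent$\bullet$ By data processing \cite{FL}, $E$ does not increase when the channel is degraded. Let $E'$ be any other function with this property that is attained for this ensemble, uniformly in the channel, by a universal decoder in each output dimension. Theorem 1 implies that $E'\le E$.

\noindent$\bullet$ If the minimum in (\ref{E}) is attained at $S=\{1,\dots,K\}$, the converse uses only the rotated channels $UW_xU^\dagger$. For $K=1$ we recover the exponent of \cite{WHMC}, and find that it is exact for the ensemble below the critical rate as well.

\noindent$\bullet$ Like its classical counterpart, Theorem 1 concerns the random coding ensemble. It does not give the exponent of the best MAC code.

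\subsection{The Universal Decoder}

Define
\begin{align}
b_S(\mu,\nu)&=M_S\,p_S(Q_\mu)\,\frac{r_\mu}{d_\nu},\label{b}\\
F_{\bx}&=\sum_S\sum_{\mu,\nu}\min\{1,b_S(\mu,\nu)\}\,\Pi^{\bx}_\mu\,\Pi_\nu^{\bx_{\bS}}.\label{F}
\end{align}
The quantity $\frac1n\log(d_\nu/d_\mu)$ serves as an empirical conditional mutual information. Accordingly, $b_S$ plays the role of the expected number of competing messages that differ from the true one exactly on $S$ and fit the output equally well.

The operator $F_{\bx}$ is positive definite. By (T2), it commutes with $\Gamma(\bx)$, and hence with $\Omega_{\bx}$. For $\bx$ of type $Q$, set
\begin{equation}\label{A}
A_{\bx}=\frac{\Omega_{\bx}F_{\bx}^{-1}}{p(Q)}.
\end{equation}

\noindent\textbf{Theorem 2.} Let time sharing be allowed, and let $\Lambda(\calC)$ be the pretty good measurement of $\{A_{\bx(m)}\}$. There are numbers $\delta_n\to0$ and $\kappa_n(\calC)$, with $\bbE\,\kappa_n(\calC)\le\poly(n)$, such that for every $\calC$ and every $W$ of output dimension $d$,
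\begin{equation}
P_{\rm e}(\calC,\Lambda(\calC),W)\le\kappa_n(\calC)\,e^{-n[E(R,P,W)-\delta_n]}.
\end{equation}
Neither $\delta_n$ nor $\kappa_n$ depends on $W$. In particular, one deterministic sequence of codes attains $E(R,P,W)$ for all $W$.

\subsection{Distributed Source Coding}

Now let $|\calX_0|=1$ and let $P$ be an arbitrary distribution on $\calX$. A memoryless source $(P,W)$ emits $\bx$ with probability $P^n(\bx)$. Encoder $k$ maps $\bx_k$ to one of $M_k$ indices. The decoder receives the $K$ indices and the state $W_{\bx}$, and must recover $\bx$. Define
\begin{align}
\Theta_S(s,\sigma)&=\log\sum_y\Big(\sum_{x:\,x_{\bS}=y}P(x)^{1/(1+s)}c_x(s,\sigma)\Big)^{1+s},\\
\Theta_S(s)&=\sup_\sigma\Theta_S(s,\sigma),\\
E_{\rm SW}(R,P,W)&=\min_S\max_{0\le s\le1}\big[sR_S-\Theta_S(s)\big].\label{ESW}
\end{align}
Here $\Theta_S(s)/s$ is the optimized sandwiched conditional entropy $\tilde H_{1/(1+s)}(X_S|X_{\bS}B)$ of \cite{MDSFT}.

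\medskip
\noindent\textbf{Theorem 3.} There is a sequence of codes, depending only on $R$, $\calX$ and $d$, whose error probability is at most $\poly(n)e^{-nE_{\rm SW}(R,P,W)}$ for every source $(P,W)$. Conversely, suppose that the minimum in (\ref{ESW}) is attained by a set $S$ for which $s=1$ is not a maximizer. Then every sequence of codes of rates $R$ has error probability at least $e^{-nE_{\rm SW}(R,P,W)-o(n)}$ for the worst source $(P,V)$ with $V\in\calU(W)$.

\medskip
By data processing, the two bounds match on this class of sources, so $E_{\rm SW}$ is its reliability function. The hypothesis of the converse holds near any boundary point of the region $\{R:R_S\ge H(X_S|X_{\bS}B)\text{ for all }S\}$, provided that $\tilde H_{1/2}(X_S|X_{\bS}B)>H(X_S|X_{\bS}B)$ for the constraints that are tight there. Indeed, near that point the minimizing $S$ belongs to a tight constraint, and $s=1$ gives a negative value.

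\subsection{A Gallager-Style Bound and Comparison with Previous Work}

Return to the MAC. For $0<s<1$, the conditional Petz--R\'enyi information used in \cite{HC} is given by
\[
sI_{1-s}(X_S;B|X_{\bS})=-(1-s)\log\sum_yP(y)\Tr\Big[\Big(\sum_xP(x|y)W_x^{1-s}\Big)^{1/(1-s)}\Big].
\]
The following bound is proved in the Appendix.

\medskip
\noindent\textbf{Theorem 4.}
\begin{equation}\label{gall}
E(R,P,W)\ge\min_S\sup_{0<s<1}s\big[I_{1-s}(X_S;B|X_{\bS})-R_S\big].
\end{equation}

Letting $s\to0$ shows that $E>0$ whenever $R_S<I(X_S;B|X_{\bS})$ for all $S$. For $K=2$, the code of \cite{HC} that covers the whole rate region has two design parameters $\rho_1,\rho_2>0$. With $\rho_S=\sum_{k\in S}\rho_k$, the exponent proved there for separate decoding is
\[
\min_S\min\Big\{\sup_ss\big[I_{1-s}(X_S;B|X_{\bS})-R_S-\rho_S\big],\ \rho_S\Big\},
\]
and conversion to a joint measurement lowers it further. Since $\min\{t-s\rho,\rho\}\le t/(1+s)$, this exponent is at most the right-hand side of (\ref{gall}) with $s[\cdots]$ replaced by $s[\cdots]/(1+s)$. Hence $E$ is strictly larger whenever that exponent is positive, even if $\rho_1$ and $\rho_2$ are tuned to the channel.

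\section{Bounds on the Minimum Error Probability}

\subsection{A Two-Sided Estimate}

Given operators $A_m\ge0$, form the block matrices $G$ and $Z$ with
\[
G_{mm'}=A_m^{1/2}A_{m'}^{1/2},\qquad Z=\operatorname{diag}(A_m^{1/2}).
\]
Then $G-Z^2$ is the off-diagonal part of $G$. A {\it splitting} is a pair of block matrices $(N,Y)$ such that
\begin{equation}
G-Z^2=N+ZY+Y^\dagger Z.
\end{equation}

\noindent\textbf{Lemma 1.} (a) Every splitting satisfies $\err\{A_m\}\le2\|N\|_1+16\|Y\|_2^2$.

\noindent(b) Some splitting satisfies $\|N\|_1\le2\err\{A_m\}$ and $\|Y\|_2^2\le\err\{A_m\}$.

\medskip
\noindent\textbf{Proof.} (a) Let $T$ be the square block matrix whose first block row is $(A_1^{1/2},A_2^{1/2},\dots)$ and whose other rows vanish, so that $T^\dagger T=G$. Choose a unitary $U$ with $\Tr[ZUT]=\|TZ\|_1=\|G^{1/2}Z\|_1$. The operators $\Lambda_m=U_{m1}^\dagger U_{m1}$ form a POVM. Its error is $\sum_{l\ne m}\|(UT)_{lm}\|_2^2$, and therefore
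\[
\err\{A_m\}\le\|UT-Z\|_2^2=\Tr G+\Tr Z^2-2\|G^{1/2}Z\|_1.
\]
The fidelity is attained by a measurement in some orthonormal basis $\{v_i\}$ \cite{FC}. That is, the right-hand side equals $\sum_i(\sqrt{g_i}-\sqrt{z_i})^2$, where $g_i=\langle v_i|G|v_i\rangle$ and $z_i=\|Zv_i\|^2$.

The splitting gives $g_i-z_i=\alpha_i+\beta_i$, with $\alpha_i=\langle v_i|N|v_i\rangle$ and $|\beta_i|\le2\sqrt{z_i}\,\|Yv_i\|$. If $|\alpha_i|\ge|\beta_i|$, the $i$-th term is at most $|g_i-z_i|\le2|\alpha_i|$. Otherwise $z_i>0$, and the term is at most $(g_i-z_i)^2/z_i\le16\|Yv_i\|^2$. Summing over $i$ proves (a).

(b) Take an optimal POVM. For $l\ne m$, put $Y_{lm}=\Lambda_lA_m^{1/2}$ and $X_{lm}=\Lambda_l^{1/2}A_m^{1/2}$, and let the diagonal blocks of $X$ and $Y$ vanish. Then $\|Y\|_2^2\le\|X\|_2^2=\err\{A_m\}$. For $m\ne m'$, expand $G_{mm'}=\sum_lA_m^{1/2}\Lambda_lA_{m'}^{1/2}$. The terms $l=m$ and $l=m'$ are $(ZY)_{mm'}$ and $(Y^\dagger Z)_{mm'}$, and the others sum to $(X^\dagger X)_{mm'}$. So $N$ can be taken to be the off-diagonal part of $X^\dagger X$, whose trace norm is at most $2\|X\|_2^2$. $\Box$

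\subsection{A Union Bound for Groups of States}

\textbf{Lemma 2.} Partition the indices into $g\ge2$ groups, and let $e_{ij}$ be the value of $\err$ for the union of groups $i$ and $j$. Then $\err\{A_m\}\le20\sum_{i<j}e_{ij}$.

\medskip
\noindent\textbf{Proof.} Let $(N^{ij},Y^{ij})$ be the splitting of Lemma 1(b) for groups $i$ and $j$, extended by zeros. Multiply all of its within-group blocks by $1/(g-1)$, and sum over $i<j$. Each group belongs to $g-1$ pairs, so the result $(N,Y)$ is a splitting for the whole family.

The rescaling is a convex combination of the identity and the map that deletes the two diagonal blocks of a $2\times2$ block matrix. Both are trace-norm contractions, so $\|N\|_1\le2\sum_{i<j}e_{ij}$. Each between-group block of $Y$ comes from one pair, and each within-group block is an average over pairs. Hence $\|Y\|_2^2\le\sum_{i<j}\|Y^{ij}\|_2^2\le\sum_{i<j}e_{ij}$. Now apply Lemma 1(a). $\Box$

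\subsection{Simultaneous Decoding}

Let $m=(m_1,\dots,m_K)$ range over a finite product set. Let $\bx(m)$ be words whose component $0$ is fixed and whose component $k$ depends only on $m_k$. Write $m'\sim_Sm$ if $m'$ and $m$ differ exactly in the coordinates in $S$, and put
\[
B_{S,\mu'}(m)=\sum_{m'\sim_Sm}\Pi_{\mu'}^{\bx(m')}.
\]

\noindent\textbf{Lemma 3.} Let $F$ be defined by (\ref{F}) with arbitrary positive numbers $b_S(\mu,\nu)$, and let $A_m\ge0$ commute with $\Gamma(\bx(m))$. Then
\begin{equation}\label{sim}
\err\{A_m\}\le\sum_m\Big\{2^{K+1}\Tr[A_mF_{\bx(m)}]+16\sum_S{\sum_{\mu,\mu',\nu}}^{\!*}\Tr\big[B_{S,\mu'}(m)\,\Pi_\nu\Pi_\mu A_m\Pi_\nu\big]\Big\}.
\end{equation}
Here $\Pi_\mu=\Pi_\mu^{\bx(m)}$, $\Pi_\nu=\Pi_\nu^{\bx_{\bS}(m)}$, and the starred sum is restricted to $b_S(\mu',\nu)\le\min\{1,b_S(\mu,\nu)\}$.

\medskip
\noindent\textbf{Proof.} Let $\mathcal P_k$ delete the blocks $(m',m)$ with $m'_k\ne m_k$. This is a pinching, so it contracts the trace norm. The map
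\[
\mathcal K_S=\prod_{k\notin S}\mathcal P_k\prod_{k\in S}(\mathrm{id}-\mathcal P_k),
\]
in which $k$ ranges over the senders, keeps exactly the blocks with $m'\sim_Sm$. It increases the trace norm by a factor of at most $2^K$.

Let $m'\sim_Sm$. The words $\bx'=\bx(m')$ and $\bx=\bx(m)$ have the same part $\by$. Therefore
\begin{equation}\label{expand}
G_{m'm}=\sum_{\mu',\nu,\mu}A_{m'}^{1/2}\,\Pi_{\mu'}^{\bx'}\Pi_\nu^{\by}\Pi_\mu^{\bx}\,A_m^{1/2}.
\end{equation}
Abbreviate $b=b_S(\mu,\nu)$ and $b'=b_S(\mu',\nu)$, and let
\[
\gamma(b',b)=1\{b'\le1\}\big(1\{b'<b\}+\tfrac12\,1\{b'=b\}\big).
\]
Then $1\{b>1,\,b'>1\}+\gamma(b',b)+\gamma(b,b')=1$. We divide each term of (\ref{expand}) according to these three weights.

Define the projector $\Delta^S_m=\sum_{\mu,\nu:\,b>1}\Pi^{\bx}_\mu\Pi^{\by}_\nu$. The first weight contributes
\[
T^S_{m'm}=A_{m'}^{1/2}\Delta^S_{m'}\Delta^S_mA_m^{1/2}.
\]
Defined by this formula for all pairs $(m',m)$, the matrix $T^S$ is positive semidefinite, and its trace is $\sum_m\Tr[A_m\Delta^S_m]$. Since $\sum_S\Delta_m^S\le F_{\bx(m)}$, the matrix $N=\sum_S\mathcal K_S(T^S)$ satisfies
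\[
\|N\|_1\le2^K\sum_m\Tr[A_mF_{\bx(m)}].
\]

The other two weights contribute $(ZY+Y^\dagger Z)_{m'm}$, where $Y_{mm}=0$ and
\[
Y_{m'm}=\sum_{\mu',\nu,\mu}\gamma(b',b)\,\Pi_{\mu'}^{\bx'}\Pi_\nu^{\by}\Pi_\mu^{\bx}A_m^{1/2}.
\]
The projectors $\Pi_{\mu'}^{\bx'}\Pi_\nu^{\by}$ are mutually orthogonal, and $A_m$ commutes with the projectors $\Pi_\mu^{\bx}$. Hence
\[
\|Y_{m'm}\|_2^2=\sum_{\mu',\nu,\mu}\gamma(b',b)^2\,\Tr\big[\Pi_{\mu'}^{\bx'}\,\Pi_\nu^{\by}\Pi_\mu^{\bx}A_m\Pi_\nu^{\by}\big].
\]
Finally, $\gamma\le1$, and $\gamma(b',b)\ne0$ implies $b'\le\min\{1,b\}$. Sum over $m'$ and $m$, and apply Lemma 1(a). $\Box$

\medskip
We will use Lemma 3 for random codes in which $A_m$ is a function of $\bx(m)$ and
\begin{equation}\label{packing}
\bbE\big[B_{S,\mu'}(m)\,\big|\,\bx(m)\big]\le\sum_\nu b_S(\mu',\nu)\,\Pi_\nu .
\end{equation}
Each starred term then has conditional expectation at most $\min\{1,b_S(\mu,\nu)\}\Tr[A_m\Pi_\mu\Pi_\nu]$. There are only $\poly(n)$ labels $\mu'$. Thus, given $\bx(m)$, the $m$-th term in (\ref{sim}) has expectation at most $\poly(n)\Tr[A_mF_{\bx(m)}]$.

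\section{The Distribution of the Quantum Type}

Fix $S$ and a word $\bx$ of type $Q$. In this section we estimate
\[
w(\mu,\nu)=\Tr[W_{\bx}\Pi_\mu^{\bx}\Pi_\nu^{\by}],
\]
which depends on $\bx$ only through $Q$. Related links between universal states and sandwiched divergences appear in \cite{HT,WHMC}.

We have $c_x=\Tr[(W_x^{1/2}\sigma_y^sW_x^{1/2})^{1/(1+s)}]$, and $t\mapsto t^s$ is operator monotone and operator concave. So $c_x$ is monotone and concave in $\sigma_y$, and $\psi_S$ is convex in $\sigma$. For $0<\eta<1/d$, let $\Sigma_\eta$ be the compact convex set of families with $\sigma_y\ge\eta I$ for all $y$. Replacing $\sigma_y$ by $(1-d\eta)\sigma_y+\eta I$ multiplies $c_x^{1+s}$ by at least $1-d\eta$. Consequently, restricting $\sigma$ to $\Sigma_\eta$ changes $\Phi_S(s,Q)$ and $\Theta_S(s)$ by at most
\[
\zeta=-\log(1-d\eta).
\]
It follows that $\Phi_S$ is a uniform limit of continuous functions, so it is jointly continuous in $(s,Q,W)$. Likewise, $\Theta_S$ is continuous.

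Define the tilted states $\hat W_x=(\sigma_y^{s/2}W_x\sigma_y^{s/2})^{1/(1+s)}/c_x$. They satisfy
\begin{equation}\label{tilt}
\sigma_{\by}^{s/2}W_{\bx}\sigma_{\by}^{s/2}=e^{-n\psi_S(s,Q,\sigma)}\,\hat W_{\bx}^{1+s}.
\end{equation}
Their conditional Holevo information is
\[
\chi(s,Q,\sigma)=\sum_yQ(y)H\Big(\sum_xQ(x|y)\hat W_x\Big)-\sum_xQ(x)H(\hat W_x),
\]
which is continuous in $(s,Q,\sigma)$ for $\sigma\in\Sigma_\eta$. Note that $\sigma_{\by}$ commutes with $\Gamma(\by)$, and hence with $\Pi_\mu^{\bx}$ and $\Pi_\nu^{\by}$. We omit the superscripts below.

\medskip
\noindent\textbf{Lemma 4.} For all $s\in[0,1]$,
\[
\sum_{\mu,\nu}(d_\mu/d_\nu)^s\,w(\mu,\nu)\le\poly(n)\,e^{-n\Phi_S(s,Q)}.
\]

\noindent\textbf{Proof.} The case $s=0$ is trivial, so let $s>0$. Fix $\nu$, and let $\sigma_y$ be independent Haar rotations of the diagonal states with spectra $\nu_y/n_y$. By Schur's lemma, the average of $\sigma_{\by}^s$ is a nonnegative multiple of the identity on the range of each projector. On the range of $\Pi_\nu$, the multiple is $d_\nu/r_\nu$ times a product of Schur polynomials. That product is at least its leading monomial, which equals $e^{-ns\hat H(\nu)}$. By (T1),
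\[
d_\nu^{-s}\,\Pi_\nu\le\poly(n)\,\bbE\,\sigma_{\by}^s.
\]
Since $W_{\bx}\Pi_\mu\ge0$, it suffices to bound the following expression for each fixed $\sigma$:
\[
\sum_\mu d_\mu^s\Tr[W_{\bx}\Pi_\mu\sigma_{\by}^s]=e^{-n\psi_S(s,Q,\sigma)}\sum_\mu d_\mu^s\Tr[\Pi_\mu\hat W_{\bx}^{1+s}].
\]
By (T3), $\hat W_{\bx}\Pi_\mu\le\Pi_\mu/d_\mu$. So the last sum is at most $\sum_\mu\Tr[\Pi_\mu\hat W_{\bx}]=1$, and the expression is at most $e^{-n\Phi_S(s,Q)}$. This bound extends to singular $\sigma$ by continuity. Summing over the $\poly(n)$ labels $\nu$ completes the proof. $\Box$

\medskip
\noindent\textbf{Lemma 5.} Fix $s\in[0,1]$ and a full-rank $\sigma$, and let the types $Q_n$ tend to $Q$. Write $\chi=\chi(s,Q,\sigma)$. There are labels $\mu,\nu$, depending on $n$, such that $Q_\mu=Q_n$ and
\[
\frac1n\log\frac{d_\nu}{d_\mu}\to\chi,\qquad w(\mu,\nu)\ge\exp\{-n[\psi_S(s,Q,\sigma)-s\chi]-o(n)\}.
\]

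\noindent\textbf{Proof.} Consider the distribution $\hat w(\mu,\nu)=\Tr[\hat W_{\bx}\Pi_\mu\Pi_\nu]$. By (T1), (T5) and Pinsker's inequality, $\hat H(\mu)$ converges in probability to $\sum_xQ(x)H(\hat W_x)$.

The distribution of $\nu$ is unchanged if $\hat W_{\bx}$ is averaged over $\Gamma(\by)$. A conditional type class has probability at least $1/\poly(n)$ under its own conditional type. So this average is at most $\poly(n)\rho_{\by}$, where $\rho_y=\sum_xQ_n(x|y)\hat W_x$. Applying (T5) again shows that $\hat H(\nu)-\hat H(\mu)$ converges in probability to $\chi$. By (T1), we can therefore choose labels with $\frac1n\log(d_\nu/d_\mu)\to\chi$ and $\hat w(\mu,\nu)\ge1/\poly(n)$.

Let $\Pi=\Pi_\mu\Pi_\nu$. By (T3), $\Pi\sigma_{\by}^s\le d_\nu^{-s}\Pi$. Using (\ref{tilt}) and then Jensen's inequality,
\[
d_\nu^{-s}\,w(\mu,\nu)\ge e^{-n\psi_S(s,Q_n,\sigma)}\Tr[\Pi\hat W_{\bx}^{1+s}]\ge e^{-n\psi_S(s,Q_n,\sigma)}\,\frac{\hat w(\mu,\nu)^{1+s}}{(\Tr\Pi)^s}.
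\]
Since $\Tr\Pi\le r_\mu\le\poly(n)d_\mu$, the claim follows. $\Box$

\medskip
Both converses will also use a simple topological fact.

\medskip
\noindent\textbf{Lemma 6.} Let $f$ be continuous on $[0,1]\times\Sigma_\eta$, and suppose that the minimizers of $f(s,\cdot)$ form a convex set for each $s$. Then the set $\mathcal M$ of pairs $(s,\sigma)$ such that $\sigma$ minimizes $f(s,\cdot)$ is connected.

\medskip
\noindent\textbf{Proof.} The set $\mathcal M$ is compact. If it were the disjoint union of two nonempty closed sets, each of its convex sections would lie in one of them. Their projections would then split $[0,1]$ into two disjoint nonempty closed sets. $\Box$

\section{Universal Decoding for the Multiple Access Channel}

\subsection{The Direct Part}

We first prove Theorem 2. Let $m'\sim_Sm$. Given $\bx(m)$, the components of $\bx(m')$ in $S$ are fresh codewords, whose law is invariant under $\Gamma(\by)$. So the conditional expectation of $\Pi_{\mu'}^{\bx(m')}$ commutes with $\Gamma(\by)$. It vanishes unless $Q_{\mu'}$ is consistent with $\by$, and in that case its trace is $p_S(Q_{\mu'})r_{\mu'}$. There are at most $M_S$ such messages $m'$. Therefore (T3) gives (\ref{packing}), with $b_S$ as in (\ref{b}).

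Define
\[
\kappa_n(\calC)=\frac1M\sum_m\Tr[A_{\bx(m)}(I-\Lambda_m)].
\]
By the bound of \cite{BK} on the pretty good measurement, Lemma 3 and (\ref{A}),
\[
\bbE\,\kappa_n(\calC)\le\poly(n)\,\bbE\Tr[A_{\bx(m)}F_{\bx(m)}]\le\poly(n)\,|\calQ_n|\max_{\bx}\Tr\Omega_{\bx}\le\poly(n).
\]

Now consider any channel $W$. The operator $F_{\bx}^{1/2}W_{\bx}F_{\bx}^{1/2}$ commutes with $\Gamma(\bx)$. Applying (T3) to it gives, for $\bx$ of type $Q$,
\begin{equation}\label{dom}
W_{\bx}\le\Tr[W_{\bx}F_{\bx}]\;\Omega_{\bx}F_{\bx}^{-1}=p(Q)\Tr[W_{\bx}F_{\bx}]\;A_{\bx}.
\end{equation}
The trace on the right depends on $\bx$ only through $Q$. Hence
\[
P_{\rm e}(\calC,\Lambda(\calC),W)\le\kappa_n(\calC)\max_{Q\in\calQ_n}p(Q)\Tr[W_{\bx}F_{\bx}].
\]
In (\ref{F}), use $\min\{1,b\}\le b^s$, with the best $s\in[0,1]$ for each $S$ and $Q$. Lemma 4 then yields
\[
p(Q)\Tr[W_{\bx}F_{\bx}]\le\poly(n)\sum_S\exp\Big\{-n\Big(J(Q)+\max_s\big[\Phi_S(s,Q)+s(J_S(Q)-R_S)\big]\Big)\Big\}.
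\]
The exponents are uniformly continuous in $(Q,W)$, and the largest distance from a point of $\calQ_n$ to $\calQ$ tends to zero. This proves Theorem 2. $\Box$

\medskip
For $V\in\calU(W)$, data processing for orders $1/(1+s)\ge1/2$ \cite{FL} gives $E(R,P,V)\ge E(R,P,W)$. Theorem 2, applied in dimension $d|\calX|$, therefore shows that $P_n^*(W)\le e^{-nE(R,P,W)+o(n)}$.

\subsection{The Converse Part}

Let $|\calX_0|=1$, and let $(Q,S)$ attain the minimum in (\ref{E}). Choose $Q_n\in\calQ_n$ with $Q_n\to Q$. This can be done by starting from any types that tend to $Q$ and changing $o(n)$ symbols in each component.

\medskip
\noindent{\it Step 1: Averaging over a family of upgraded channels.} For any unitaries $U_y$, the channel
\[
V_x=U_yW_xU_y^\dagger\otimes|y\rangle\langle y|
\]
belongs to $\calU(W)$. Take the $U_y$ to be independent Haar unitaries, and let $\overline W_{\bx}$ be the average of $U_{\by}W_{\bx}U_{\by}^\dagger$. A supremum is at least an average, so
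\[
P_n^*(W)\ge\varepsilon:=\frac1M\,\bbE\err\big\{\overline W_{\bx(m)}\otimes|\by(m)\rangle\langle\by(m)|\big\}.
\]

By (T4), $\overline W_{\bx}$ commutes with $\Pi_\nu^{\by}$. It also commutes with $\Gamma(\bx)$, and $\Tr[\overline W_{\bx}\Pi_\mu^{\bx}\Pi_\nu^{\by}]=w(\mu,\nu)$. If $w(\mu,\nu)>0$, define the state $\xi_{\bx}=\overline W_{\bx}\Pi_\mu^{\bx}\Pi_\nu^{\by}/w(\mu,\nu)$. Using (T3), we obtain
\begin{equation}\label{xi}
\overline W_{\bx}\ge w(\mu,\nu)\,\xi_{\bx},\qquad\xi_{\bx}\le\Pi_\nu^{\by}/d_\mu.
\end{equation}

\noindent{\it Step 2: Counting dimensions.} We claim that, for labels with $Q_\mu=Q_n$,
\begin{equation}\label{count}
M_S\,p_S(Q_n)\ge2r_\nu/d_\mu\quad\Longrightarrow\quad\varepsilon\ge\tfrac12\,p(Q_n)\,w(\mu,\nu).
\end{equation}
Reveal the messages outside $S$ to the decoder, which cannot increase the error. Suppose that $\by$ has the marginal type of $Q_n$, an event of probability $p(Q_n)/p_S(Q_n)$. Let $t$ be the number of messages $m_S$ for which $\bx(m)$ has type $Q_n$.

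By (\ref{xi}), any POVM satisfies $\sum\Tr[\xi_{\bx(m)}\Lambda_m]\le r_\nu/d_\mu$, where the sum runs over these $t$ messages. Their total error is therefore at least $w(\mu,\nu)(t-r_\nu/d_\mu)$. Since $\bbE[t|\by]=M_Sp_S(Q_n)$, the claim follows.

\medskip
\noindent{\it Step 3: Removing the rate condition.} Let
\[
L=\left\lceil\frac{2r_\nu}{d_\mu M_S\,p_S(Q_n)}\right\rceil.
\]
Enlarge the codebook of one sender $k\in S$ from $M_k$ to $LM_k$ words, and let $\varepsilon'$ be the resulting value of $\varepsilon$. The enlarged ensemble satisfies the condition in (\ref{count}).

Divide its messages into $2L$ groups according to $m_k$, with $M_k/2$ values of $m_k$ in each group. The union of any two groups is distributed as the original code. Lemma 2 gives $LM\varepsilon'\le20L(2L-1)M\varepsilon$, and so
\[
\varepsilon\ge\frac{\varepsilon'}{40L}\ge\frac{p(Q_n)\,w(\mu,\nu)}{80L}.
\]
Use the labels of Lemma 5, and put $r=R_S-J_S(Q)$. For every $s\in[0,1]$ and $\sigma\in\Sigma_\eta$, we obtain
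\begin{equation}\label{conv}
\limsup_{n\to\infty}-\frac1n\log P_n^*(W)\le J(Q)+\psi_S(s,Q,\sigma)-s\chi+[\chi-r]_+,
\end{equation}
where $\chi=\chi(s,Q,\sigma)$.

\medskip
\noindent{\it Step 4: Choosing the tilt.} Apply Lemma 6 to $f(s,\sigma)=\psi_S(s,Q,\sigma)$. The function $\chi$ is continuous on the connected set $\mathcal M$. Hence $\mathcal M$ contains a point of one of three kinds: a point with $s=0$ and $\chi\le r$, a point with $s=1$ and $\chi\ge r$, or a point with $\chi=r$. In each case $-s\chi+[\chi-r]_+=-sr$. At that point, the right-hand side of (\ref{conv}) is at most
\[
J(Q)+\Phi_S(s,Q)+\zeta-sr\le E(R,P,W)+\zeta.
\]
Letting $\eta\to0$ completes the proof of Theorem 1. $\Box$

\section{Universal Distributed Source Coding}

This section proves Theorem 3. Write $H_S(Q)=H_Q(X_S|X_{\bS})$. Let $\mathcal T_Q$ be the type class of $Q$, and let $t_S(Q)$ be the size of its conditional type class given $\by$. Minimizing first over $Q(x|y)$ and then over $Q(y)$ gives
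\begin{equation}\label{gibbs}
\min_Q\big\{D(Q\|P)-sH_S(Q)+\psi_S(s,Q,\sigma)\big\}=-\Theta_S(s,\sigma).
\end{equation}
The minimizer $Q^{s,\sigma}$ has $Q(x|y)=P(x)^{1/(1+s)}c_x/C_y$ and $Q(y)\propto C_y^{1+s}$, where $C_y$ is the normalizing sum. It has the same support as $P$ and is continuous on $[0,1]\times\Sigma_\eta$.

\subsection{The Direct Part}

Each encoder assigns an independent uniform index to each of its source words. Define $F_{\bx}$ by (\ref{F}), now with
\[
b_S(\mu,\nu)=\frac{t_S(Q_\mu)\,r_\mu}{M_S\,d_\nu},
\]
and let $A_{\bx}=\Omega_{\bx}F_{\bx}^{-1}/|\mathcal T_Q|$ for $\bx\in\mathcal T_Q$. The decoder applies the pretty good measurement of the operators $A_{\bx}$ in the received bin.

Every bin is a product set, so Lemma 3 applies to it. After summing over the bins, the index $m$ runs over all $\bx\in\calX^n$. A word $\bx'\sim_S\bx$ shares the bin of $\bx$ with probability $1/M_S$. Therefore, by (T3),
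\[
\bbE\,B_{S,\mu'}(\bx)\le\frac1{M_S}\sum_{\bx':\,\bx'_{\bS}=\by}\Pi_{\mu'}^{\bx'}\le\sum_\nu b_S(\mu',\nu)\,\Pi_\nu^{\by},
\]
which is (\ref{packing}). Since $\sum_{\bx}\Tr[A_{\bx}F_{\bx}]\le\poly(n)$, some choice of the encoders satisfies
\[
\sum_{\bx}\Tr[A_{\bx}(I-\Lambda_{\bx})]\le\poly(n).
\]

By the first inequality in (\ref{dom}), the error probability of this code for any source is at most $\poly(n)\max_QP^n(\mathcal T_Q)\Tr[W_{\bx}F_{\bx}]$. By Lemma 4 and (\ref{gibbs}), for each $S$ and each $s\in[0,1]$, the contribution of $S$ is at most
\[
\poly(n)\,e^{-n[D(Q\|P)+\Phi_S(s,Q)+s(R_S-H_S(Q))]}\le\poly(n)\,e^{-n[sR_S-\Theta_S(s)]}.
\]
This proves the first assertion.

\subsection{The Converse Part}

Fix $S$ as in the hypothesis. Take an arbitrary code, and average over the channels of Step 1 in Section 6.2. Given $\by$, the indices of the encoders in $S$ take at most $M_S$ values. By (\ref{xi}), the total error of the $t_S(Q_\mu)$ words of type $Q_\mu$ that extend $\by$ is at least
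\[
P^n(\bx)\,w(\mu,\nu)\big(t_S(Q_\mu)-M_Sr_\nu/d_\mu\big).
\]
If $t_S(Q_\mu)\ge2M_Sr_\nu/d_\mu$, summing over $\by$ shows that the averaged error probability is at least $\frac12P^n(\mathcal T_{Q_\mu})w(\mu,\nu)$.

Define
\[
h(s,\sigma)=H_S(Q^{s,\sigma})-\chi(s,Q^{s,\sigma},\sigma).
\]
Apply Lemma 5 to types that tend to $Q^{s,\sigma}$ and have the same support, and use (\ref{gibbs}). We find that, whenever $h(s,\sigma)>R_S$, the worst-case error exponent is at most
\begin{equation}\label{swconv}
s\,h(s,\sigma)-\Theta_S(s,\sigma).
\end{equation}

Each $C_y$ is concave in $\sigma_y$, so the maximizers of $\Theta_S(s,\cdot)$ on $\Sigma_\eta$ form a convex set. Let $\mathcal M$ be the connected set given by Lemma 6 for $f=-\Theta_S$.

We claim that, for small $\eta$, every $(1,\sigma)\in\mathcal M$ has $h(1,\sigma)>R_S$. Put $Q=Q^{1,\sigma}$. Keeping only the labels of Lemma 5 in the sum of Lemma 4, and using the continuity of $\Phi_S$, gives
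\[
\Phi_S(s,Q)\le\psi_S(1,Q,\sigma)-(1-s)\,\chi(1,Q,\sigma)\qquad\text{for all }s\in[0,1].
\]
Together with (\ref{gibbs}), this yields
\[
sR_S-\Theta_S(s)\le R_S-\Theta_S(1)+\zeta+(1-s)\big(h(1,\sigma)-R_S\big).
\]
If $h(1,\sigma)\le R_S$ occurred for arbitrarily small $\eta$, then $s=1$ would be a maximizer in (\ref{ESW}). This proves the claim.

If some point of $\mathcal M$ with $s=0$ has $h>R_S$, then (\ref{swconv}) equals zero, and we are done because $E_{\rm SW}\ge0$. Otherwise, by connectedness, $h$ takes the value $R_S+\delta$ on $\mathcal M$ for every small $\delta>0$. At such a point, (\ref{swconv}) is at most
\[
s(R_S+\delta)-\Theta_S(s)+\zeta\le E_{\rm SW}(R,P,W)+\delta+\zeta.
\]
Letting $\delta\to0$ and then $\eta\to0$ completes the proof. $\Box$

\section*{Appendix}
\subsection*{Proof of Theorem 4}

Fix $S$ and $0<s<1$. For $Q\in\calQ$, we have $J(Q)=D(Q\|P)$ and $J_S(Q)\ge0$. By Jensen's inequality,
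\[
J(Q)+sJ_S(Q)+\psi_S(s,Q,\sigma)\ge-\log\sum_xP(x)\,c_x^{1+s}.
\]
H\"older's inequality for Schatten norms gives
\[
c_x^{1+s}=\|\sigma_y^{s/2}W_x^{1/2}\|_{2/(1+s)}^2\le\|\sigma_y^{s/2}W_x^{(1-s)/2}\|_2^2\,\|W_x^{s/2}\|_{2/s}^2=\Tr[W_x^{1-s}\sigma_y^s].
\]
Let $T_y=\sum_xP(x|y)W_x^{1-s}$. Applying the inequalities of H\"older and Jensen once more,
\[
\sum_xP(x)\,c_x^{1+s}\le\sum_yP(y)\big(\Tr T_y^{1/(1-s)}\big)^{1-s}\le e^{-sI_{1-s}(X_S;B|X_{\bS})}.
\]
These bounds hold for all $Q\in\calQ$ and all $\sigma$. Substituting them into (\ref{E}) proves (\ref{gall}). $\Box$

\end{document}
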